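\documentclass[11pt,british]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{babel}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vd}{\mathbf{d}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}
\title{Interacting bosons in three-dimensional flat band systems: the exact critical density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The critical density of the repulsive Bose--Hubbard model is determined
rigorously for two three-dimensional lattices with a lowest flat band. It is
$1/6$ on the pyrochlore lattice and $1/4$ on the line graph of the simple cubic
lattice, at every interaction strength including the hard-core limit. At any
higher density, the energy per site lies strictly above the flat band value.
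The proof covers arbitrary many-particle states and does not assume that the
bosons occupy separate cycles. That assumption fails in general: on the line
graphs of hypercubic lattices of high dimension, the critical density exceeds
the close packing value $1/4$ and tends to $1/2$.
\end{abstract}

\section{Introduction}

The line graph of a bipartite lattice has a lowest flat band, whose states can
be localised on cycles \cite{Mielke91}. Repulsive bosons on edge-disjoint
cycles never meet, so they form exact ground states. The same mechanism
produces magnetisation jumps in frustrated magnets \cite{Schulenburg}. The
critical density $\rho_c$ is the largest density at which the bosons can stay
in the flat band without paying interaction energy.

For planar lattices, Motruk and Mielke \cite{MM} described all ground states up
to $\rho_c$ by sets of cycles, so that $\rho_c$ is a close packing density.
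This is the starting point for the work on higher densities. Huber and Altman
\cite{HA} treated weak interactions on the kagom\'e lattice. Pudleiner and
Mielke \cite{PM} gave variational evidence that additional hard-core bosons form
pairs on the chequerboard lattice and move on interstitial sites on the
kagom\'e lattice; see also \cite{DM}. Rigorous results on pairs were later
obtained for reduced hopping between the cycles \cite{Mielke18,FM}.

Pudleiner and Mielke also asked what happens in three dimensions, naming the
line graphs of the diamond lattice and of the simple cubic lattice. They could
not go above the critical filling there, because the planar description of the
ground states is not available. Without it, even the value of $\rho_c$ is
unknown: a packing of cycles gives only a lower bound.

The closest results in three dimensions concern such packings. Zhitomirsky and
Tsunetsugu \cite{ZT} found the densest packing of localised magnons in the
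pyrochlore Heisenberg antiferromagnet, which has a different exclusion rule.
Recently, Haag-Fank and Mielke \cite{HM} studied bosons on the line graph of the
cubic lattice at density $1/4$ and found a subextensive entropy by counting
decompositions into 4-cycles. They define the critical particle number by the
packing, and they argue from the premise that each boson occupies its own cycle.
These works do not exclude entangled ground states of higher density. On
non-planar graphs this is a real possibility, and we show below that it occurs.

In this paper we prove that $\rho_c=1/6$ for the pyrochlore lattice and
$\rho_c=1/4$ for the line graph of the cubic lattice. Sect.~\ref{sec:model}
defines the model and states the results. Sect.~\ref{sec:critical} proves the
upper bound on the particle number and shows that the close packing rule fails
on other line graphs. Sect.~\ref{sec:above} bounds the energy above $\rho_c$,
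and Sect.~\ref{sec:conclusion} lists what remains open.

\section{The model}\label{sec:model}

Let $G=(V,E)$ be a finite bipartite graph. The bosons live on its edges, which
are the sites of the line graph. The Hamiltonian is
\begin{equation}\label{eq:H}
H=t\sum_{y\in V}L_y^\dagger L_y+\frac U2\sum_{e\in E}b_e^\dagger b_e^\dagger b_eb_e,
\qquad L_y=\sum_{e\ni y}b_e ,
\end{equation}
with $t>0$ and $0<U\le\infty$. For $U=\infty$ the first term is projected onto
the states without multiply occupied sites. Eq.~\eqref{eq:H} is the Hamiltonian
of \cite{PM} plus $2t\hat N$, so the flat band lies at zero energy.

A \emph{zero mode} is a non-zero state $\psi$ of fixed particle number with
$H\psi=0$. For all $t$ and $U$ this is equivalent to
\begin{equation}\label{eq:zero}
L_y\psi=0\quad(y\in V),\qquad b_e^2\psi=0\quad(e\in E).
\end{equation}
Let $N_c(G)$ be the largest particle number of a zero mode. Annihilation
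operators preserve \eqref{eq:zero}, so zero modes exist for every $N\le N_c(G)$.
One boson with alternating amplitudes on a cycle is a zero mode. A product of
zero modes of edge-disjoint subgraphs is again a zero mode.

\subsection{The two lattices}

Let $\va_1,\va_2,\va_3$ be the unit vectors of $\mathbb Z^3$. The diamond lattice
has two vertices $v^-,v^+$ for each cell $v\in\mathbb Z^3$. Its edges are
$\{v^-,v^+\}$ and
\[
(v,k):=\{(v-\va_k)^+,v^-\},\qquad k=1,2,3 .
\]
Its line graph is the pyrochlore lattice. Identifying $v^-$ with $v^+$ and
dropping the edge between them gives the simple cubic lattice. The shortest
cycles have length $g=6$ in the diamond lattice and $g=4$ in the cubic lattice.

Both lattices can be decomposed into edge-disjoint cycles of length $g$, see
\cite{HM} for the cubic lattice and \cite{Lee} for the diamond lattice. We give
explicit decompositions for completeness.

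For the cubic lattice, label a square by its plane and its lowest corner $v$.
Take the $12$-squares with $v_1,v_2$ even, the $23$-squares with $v_2$ odd and
$v_3$ even, and the $31$-squares with $v_3,v_1$ odd. Every edge lies in exactly
one of them.

For the diamond lattice, place $v^-$ at
$(\xi,\eta,\zeta)=(2v_1+v_2+v_3,\,v_2-v_3,\,2v_2+2v_3)$ and $v^+$ at
$v^-+(1,0,1)$. The bonds are then $(\pm1,0,1)$ starting from even $\zeta$ and
$(0,\pm1,1)$ starting from odd $\zeta$. For even $\xi,\eta$ and
$\epsilon=(-1)^{\xi/2}$, take the hexagon with vertices
\[
(\xi,\eta,0),\quad(\xi\pm1,\eta,1),\quad(\xi\pm1,\eta+\epsilon,2),\quad(\xi,\eta+\epsilon,3).
\]
These hexagons cover each edge of the slab $0\le\zeta\le3$ once. Their images
under the powers of the lattice symmetry
$(\xi,\eta,\zeta)\mapsto(\eta,\xi+1,\zeta+3)$ cover the whole lattice.

We call these decompositions the \emph{crystals}. Both are invariant under
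translations by $12\va_k$. Let $G_L$ be the periodic lattice with $L^3$ cells,
where $L$ is a multiple of $12$, and let $n$ be its number of edges. Thus
$n=3L^3$ for the cubic lattice and $n=4L^3$ for the diamond lattice. One boson
on each cycle of the crystal gives a zero mode with $n/g$ particles.

\subsection{Results}

\begin{theorem}\label{thm:main}
Let $G=(V,E)$ be a finite subgraph of one of the two lattices. Then
\[
N_c(G)\le\tfrac34|V|\quad\text{(cubic lattice)},\qquad
N_c(G)\le\tfrac13|V|\quad\text{(diamond lattice)}.
\]
With periodic boundary conditions,
\begin{equation}\label{eq:torus}
n/g\le N_c(G_L)\le n/g+3L^2 .
\end{equation}
Hence $\rho_c=\lim_L N_c(G_L)/n$ equals $1/4$ on the line graph of the cubic
lattice and $1/6$ on the pyrochlore lattice.
\end{theorem}

Let $E_L(N)$ be the ground state energy of $N$ bosons on the line graph of $G_L$.

\begin{theorem}\label{thm:energy}
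For every $\varepsilon>0$ there is a constant $c=c(\varepsilon,t,U)>0$ such that,
for all large $L$ and all $N$,
\begin{equation}\label{eq:lower}
E_L(N)\ge c\,\big[N-(\rho_c+\varepsilon)n\big].
\end{equation}
For $\rho_cn\le N\le2\rho_cn$ one has
\begin{equation}\label{eq:upper}
E_L(N)\le4t\,\big[1-\cos(\pi/g)\big]\,(N-\rho_cn).
\end{equation}
\end{theorem}

\section{The critical density}\label{sec:critical}

We cut the lattice into layers perpendicular to the $(111)$ direction. A zero
mode is first reduced to a simpler object, in which each cell is either empty or
carries a two-level system. These two-level systems are then removed one after
the other, and a count along the way bounds their number.

The first step uses two standard tools, Macaulay duality and initial ideals
\cite{Eisenbud}. The second is related to the propagation of constraints in
Bravyi's algorithm for quantum 2-SAT \cite{Bravyi}. All facts that we need are
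proved here.

\subsection{Reduction to layers}

Let $x_e$, $e\in E$, be commuting variables. For a state $\psi$ and a polynomial
$p$ put $\psi(p)=\langle0|p(b)|\psi\rangle$. This identifies $N$-particle states
with linear functionals on polynomials that vanish in all degrees other than
$N$. By \eqref{eq:zero}, the zero modes are the non-zero functionals of this kind
that vanish on the ideal
\[
J=\Big(x_e^2\ (e\in E),\ \ \sum_{e\ni y}x_e\ (y\in V)\Big).
\]

Let $G$ be a finite subgraph of one of the two lattices, and put
$\Lambda^\pm=\{v:v^\pm\in V\}$. For the cubic lattice $\Lambda^+=\Lambda^-=V$.
The \emph{layer} $h$ consists of the cells with $v_1+v_2+v_3=h$, and
$\Lambda_h^\pm$ is the part of $\Lambda^\pm$ in it. A layer is a triangular
lattice. Its \emph{rows} are the lines of constant $v_3$, and the right neighbour
of $v$ in its row is $v+\vd$, where $\vd=\va_2-\va_1$.

For each $v\in\Lambda^-$ we introduce a two-dimensional space $T_v$, spanned by
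three \emph{forms}
\[
\lambda_{v,1}=\alpha_v,\quad\lambda_{v,2}=\beta_v,\quad\lambda_{v,3}=\gamma_v,
\qquad\alpha_v+\beta_v+\gamma_v=0 .
\]
Any two of them are a basis. For $v\notin\Lambda^-$ all three are zero. Let $\cP$
be the polynomial ring generated by all $T_v$, and let $\cP_h$ and $\cP_{>h}$ be
the subrings generated by layer $h$ and by the higher layers.

We identify a cell $A$ of layer $h-1$ with a \emph{triangle} in layer $h$. Its
left, right and upper corners are
\[
l=A+\va_1,\qquad r=A+\va_2,\qquad u=A+\va_3 .
\]
The corners $l$ and $r=l+\vd$ are neighbours in a row, and $u$ lies in the next
row. The forms of this triangle are $\alpha_l,\beta_r,\gamma_u$. Thus
$\lambda_{v,k}$ belongs to the triangle $v-\va_k$ and to no other. We put
\[
q_A=\alpha_l\beta_r+\alpha_l\gamma_u+\beta_r\gamma_u .
\]

\begin{lemma}\label{lem:reduce}
If $G$ has a zero mode with $N$ particles, there is a non-zero linear functional
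$\varphi$ on $\cP$ that vanishes in all degrees other than $N$ and on the ideal
generated by
\begin{itemize}
\item[(R0)] $\lambda_{v,k}$, whenever $v-\va_k\notin\Lambda^+$;
\item[(R1)] $T_vT_v$, for all $v$;
\item[(R2)] $T_vq_v$ (cubic lattice) or $q_v$ (diamond lattice), for all $v$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $x_{v,k}$ be the variable of the edge $(v,k)$ and $z_v$ that of
$\{v^-,v^+\}$. Variables of edges not in $G$ are zero. Put
$I_v=\sum_kx_{v,k}$ and $O_v=\sum_kx_{v+\va_k,k}$. Modulo $J$ we have
$I_v\equiv-O_v$ on the cubic lattice and $I_v\equiv-z_v\equiv O_v$ on the diamond
lattice.

Define a homomorphism $\pi:\cP\to\mathbb C[x]/J$ by
$\pi(\lambda_{v,k})=x_{v,k}-I_v/3$. Since $I_v\equiv\pm O_v$ involves only the
next layer, downward induction on the layer gives
\begin{equation}\label{eq:triangular}
x_{v,k}\equiv\pi\big(\lambda_{v,k}+\text{a linear combination of forms in higher layers}\big).
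\end{equation}
So $\pi$ is onto, and $\psi\circ\pi\ne0$ for the given zero mode $\psi$.

Give the forms in layer $h$ the weight $h$, with weights adding in products. Let
$m$ be the largest weight on which $\psi\circ\pi$ does not vanish. Let $\varphi$
agree with $\psi\circ\pi$ in weight $m$ and vanish in all other weights.

Suppose $p_0+p_1\in\ker\pi$, where $p_0$ has a definite weight and all terms of
$p_1$ have larger weight. If $p$ is a monomial and $p_0p$ has weight $m$, then
$\varphi(p_0p)=-\psi(\pi(p_1p))=0$. Hence $\varphi$ vanishes on all multiples of
$p_0$. We apply this to three kinds of relations, using \eqref{eq:triangular}.

The relation $x_{v,k}=0$ for $v-\va_k\notin\Lambda^+$ gives (R0). The relations
$x_{v,k}^2\equiv0$ give $\alpha_v^2,\beta_v^2,\gamma_v^2$, which span $T_vT_v$.
This is (R1).

For (R2), note that the part of lowest weight in $O_v^2$ is
$(\sum_k\lambda_{v+\va_k,k})^2$, which equals $2q_v$ modulo (R1). On the diamond
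lattice $O_v^2\equiv z_v^2\equiv0$. On the cubic lattice we use
\[
(x_1-x_2)(x_1+x_2+x_3)^2\equiv0\mod(x_1^2,x_2^2,x_3^2).
\]
The differences $x_{v,j}-x_{v,k}$ span $\pi(T_v)$, so
$\pi(T_v)O_v^2\equiv\pi(T_v)I_v^2\equiv0$.
\end{proof}

On the cubic lattice, (R2) says that an occupied cell imposes the constraint
$q_v$ on the next layer. On the diamond lattice every cell does so.

\subsection{A single layer}

Fix $h$, and write $S=\Lambda_h^-$ and $\Delta=\Lambda_{h-1}^+$. Let
$\cA\subset\Delta$ be a set of triangles, called \emph{active}. Let $\mathcal I$
be the ideal of $\cP_h$ generated by (R0) and (R1) for the cells of layer $h$ and
by $q_A$, $A\in\cA$. For $X\subset S$, let $T_X$ be the span of the products with
exactly one factor from each $T_v$, $v\in X$, and let $T_\emptyset=\mathbb C$.

\begin{lemma}\label{lem:layer}
Let $\Phi$ be a non-zero linear map from $\cP_h$ to a vector space, with
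$\Phi(\mathcal I)=0$.
\begin{itemize}
\item[(a)] There are disjoint sets $X,Y\subset S$ and $f\in T_X$ such that
$\Phi(f)\ne0$, $\Phi(f)\in\Phi(T_w\cP_h)$ for every $w\in X\cup Y$, and
\[
2|X|\le3|\Delta|-2|\cA|+2|Y| .
\]
\item[(b)] If $\cA=\Delta$, there are $X\subset S$ and $f\in T_X$ such that
$\Phi(f)\ne0$ and
\[
3|X|\le|\Delta|+|S| .
\]
\end{itemize}
\end{lemma}

The map $\Phi$ is vector valued because the layer may be entangled with the
higher layers. The set $Y$ will consist of empty cells that nevertheless
constrain the next layer. The idea is to mark two forms on almost every occupied
cell, in such a way that an active triangle usually receives at most one mark.

\begin{proof}
\emph{Step 1: null products.} By (R1), $\Phi$ is non-zero on some $T_X$. Among
all such $X$, choose one with the largest value of $\sum_{v\in X}v_3$. A product
$\mu$ of forms on distinct cells of $X$ is called \emph{null} if $\Phi(\mu p)=0$
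for all $p\in T_{X'}$, where $X'$ consists of the other cells of $X$.

If $\lambda,\lambda',\lambda''$ are the forms of an active triangle in any order,
then
\begin{equation}\label{eq:exchange}
\lambda\lambda'\equiv-\lambda''(\lambda+\lambda')\mod\mathcal I .
\end{equation}
The following products are null, provided that their factors sit on cells of $X$.
\begin{itemize}
\item[(N0)] Any form of a triangle outside $\Delta$. This is (R0).
\item[(N1)] The product of two forms of an active triangle whose third corner is
in $X$ or outside $S$. This follows from \eqref{eq:exchange} and (R1).
\item[(N2)] The product $\alpha_l\beta_r$ of the two lower forms of an active
triangle. By (N1) we may assume $u\in S\setminus X$. Then \eqref{eq:exchange}
replaces $l$ or $r$ by $u$. This increases $\sum v_3$, so $\Phi$ vanishes on the
resulting terms.
\item[(N3)] The product $\alpha_{w-\vd}\,\gamma_u\,\beta_{w+\vd}\,\gamma_{u+\vd}$,
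where $u=w-\va_2+\va_3$ and the triangles $w-\va_2$ and $w-\va_1$ are active.
These are the two triangles that have $w$ as a lower corner:
\[
\begin{array}{ccccc}
&u&&u+\vd&\\
w-\vd&&w&&w+\vd
\end{array}
\]
Applying \eqref{eq:exchange} to both produces two factors from $T_w$, and (R1)
applies.
\end{itemize}

\emph{Step 2: removing the cells.} We go through $X$ row by row in the order of
increasing $v_3$, and from left to right in each row. The cells are treated in
blocks $R_1,R_2,\dots$. In part (a) every block is a single cell. In part (b) a
block may also be a pair of neighbours in a row.

Let $X_j=X\setminus(R_1\cup\dots\cup R_j)$. For each block we shall choose
$f_j\in T_{R_j}$ such that
\[
\Phi_j(p)=\Phi(f_1\cdots f_j\,p),\qquad p\in T_{X_j},
\]
is not the zero map. At the end, $f=\prod_jf_j$ satisfies $\Phi(f)\ne0$. A
product of forms on distinct cells of $X_j$ is called \emph{$j$-null} if it is
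null with $\Phi_j$ and $X_j$ in place of $\Phi$ and $X$.

A form $\lambda$ on a cell $v\in R_j$ is \emph{exposed} if it can serve as a
factor of $f_j$. This means that there is $p'\in T_{R_j\setminus\{v\}}$ with
$\Phi_{j-1}(\lambda p'p)=\Phi_j(p)$ for all $p\in T_{X_j}$.

Let $\mu$ be a product of exposed forms from distinct blocks among
$R_1,\dots,R_j$. Replacing the corresponding $f_i$ one at a time, we obtain
\begin{equation}\label{eq:subst}
\Phi_j(p)=\Phi(\mu\,p''p)\qquad\text{for all }p\in T_{X_j},
\end{equation}
where $p''$ has one factor on each of the other cells of these $j$ blocks. We
draw two consequences.
\begin{itemize}
\item[(S1)] The product $\mu$ is not null.
\item[(S2)] If $\nu$ is a product of forms on $X_j$ and $\mu\nu$ is null, then
$\nu$ is $j$-null. Here $\mu=1$ is allowed.
\end{itemize}

\emph{Step 3: choosing $f_j$ and the marks.} Let $u$ be the first untreated cell.
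We call $u$ \emph{requested} if the triangle $u-\va_3$ is active and one of its
two lower forms has been marked. We use the first of the following rules that
applies.

\emph{Rule 1, in part (b) only.} Put $w=u+\va_2-\va_3$. The rule applies if
$w\notin X$, $u+\vd\in X$, and both $\alpha_{w-\vd}$ and $\beta_{w+\vd}$ have been
marked. We then take $R_j=\{u,u+\vd\}$. Write $\alpha,\beta,\gamma$ for the forms
on $u$ and $\alpha',\beta',\gamma'$ for those on $u+\vd$.

The product $\alpha\beta'$ is $(j-1)$-null by (N2) or (N0), together with (S2).
The product $\gamma\gamma'$ is $(j-1)$-null by (N3) and (S2). Here we use, by
induction, the properties (M1) and (M2) stated below. They show that
$\alpha_{w-\vd}$ and $\beta_{w+\vd}$ are exposed and that their triangles lie in
$\Delta=\cA$. The two forms belong to different blocks because their cells are
not neighbours.

Modulo $\alpha\beta'$ and $\gamma\gamma'$, the space $T_{R_j}$ is spanned by
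$\beta\beta'$ and $\alpha\alpha'$, and
\[
\beta\beta'\equiv-\gamma\beta'\equiv\gamma\alpha',\qquad
\alpha\alpha'\equiv-\alpha\gamma'\equiv\beta\gamma' .
\]
If $\beta\beta'$ is not $(j-1)$-null, take it as $f_j$ and mark
$\beta,\gamma,\alpha',\beta'$. Otherwise take $f_j=\alpha\alpha'$ and mark
$\alpha,\beta,\alpha',\gamma'$. In both cases all four marked forms are exposed.
Exactly one of $\alpha,\beta'$ is marked, and exactly one of $\gamma,\gamma'$.

In the remaining rules $R_j=\{u\}$.

\emph{Rule 2.} The rule applies if one of the three forms on $u$ is $(j-1)$-null.
The other two then act in the same way up to a sign, and they are not
$(j-1)$-null because $\Phi_{j-1}\ne0$. Take one of them as $f_j$ and mark both.
Both are exposed.

\emph{Rule 3, in part (a) only.} The rule applies if $u$ is requested. Take
$f_j=\gamma_u$ and mark only $\gamma_u$.

\emph{Rule 4.} In all other cases take $f_j=\alpha_u$ and mark $\alpha_u$ and
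$\gamma_u$.

The rules guarantee two properties.
\begin{itemize}
\item[(M1)] A marked form in $R_j$ is not $(j-1)$-null. In particular, by (N0),
only triangles in $\Delta$ carry marks.
\item[(M2)] Marked forms of type $\alpha$ or $\beta$ are exposed. In part (a), a
marked form $\gamma_u$ on a requested cell $u$ is exposed as well.
\end{itemize}

\emph{Step 4: marks on active triangles.} The two lower forms of an active
triangle are never both marked. If they lie in one block, this was noted in
Rule~1. Otherwise it follows from (M2), (N2) and (S1).

So an active triangle carries at most two marks. If it carries two, we call it
\emph{double}. Its marks are then $\gamma_u$ and one lower form, which is exposed
and belongs to an earlier block. The third corner $w$ must lie in $S\setminus X$,
since otherwise (N1) and (S2) would contradict (M1) for $\gamma_u$. We say that
$w$ \emph{owns} the triangle, and we let $Y$ be the set of owners.

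No cell $w$ owns two triangles. If it did, all four forms in (N3) would be
marked. In part (a), the cells $u$ and $u+\vd$ are then requested, so all four
forms are exposed. This contradicts (S1).

In part (b), the cell $u$ cannot be the second member of a pair, because that
pair would require $w-\vd\notin X$. Hence Rule~1 was applied to $\{u,u+\vd\}$, and
it marks only one of $\gamma_u,\gamma_{u+\vd}$. This is again a contradiction.

There are thus exactly $|Y|$ double triangles. The total number $M$ of marks
satisfies
\begin{equation}\label{eq:marks}
M\le3\big(|\Delta|-|\cA|\big)+|\cA|+|Y| .
\end{equation}

\emph{Step 5: counting.} In part (b), each cell of $X$ carries two marks, and
$|Y|\le|S|-|X|$. So \eqref{eq:marks} gives $2|X|\le|\Delta|+|S|-|X|$, as claimed.

In part (a), each cell carries two marks unless it was treated by Rule~3. Such a
cell carries one mark and is the upper corner of a double triangle. Therefore
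$M\ge2|X|-|Y|$, and \eqref{eq:marks} gives the stated inequality.

It remains to show $\Phi(f)\in\Phi(T_w\cP_h)$. For $w\in X$ this is clear. For
$w\in Y$, the two marked forms $\lambda,\lambda'$ of the triangle owned by $w$ are
exposed by (M2). Hence $\Phi(f)=\Phi(\lambda\lambda'p'')$ by \eqref{eq:subst}.
Eq.~\eqref{eq:exchange} now supplies a factor from $T_w$.
\end{proof}

\subsection{The line graph of the cubic lattice}

Let $G$ have a zero mode with $N$ particles. We treat the layers in increasing
order, from the lowest non-empty layer to the first empty layer above $G$.

Before layer $h$ is treated, we have a non-zero functional $\varphi_h$ on
$\cP_{>h-1}$. It vanishes on the ideal generated by (R0)--(R2) for the cells in
layers $\ge h$ and by $q_A$ for $A$ in some set $\cA_{h-1}\subset\Lambda^+_{h-1}$.
At the start, this is the functional $\varphi$ of Lemma~\ref{lem:reduce}, and the
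set is empty.

For $p\in\cP_h$, let $\Phi(p)$ be the functional $p'\mapsto\varphi_h(pp')$ on
$\cP_{>h}$. Lemma~\ref{lem:layer}(a) with $\cA=\cA_{h-1}$ yields sets $X_h,Y_h$
and an element $f^{(h)}$ of degree $|X_h|$. Put
\[
\varphi_{h+1}=\Phi(f^{(h)}),\qquad\cA_h=X_h\cup Y_h .
\]
The new functional inherits (R0)--(R2) for the higher layers. For $w\in\cA_h$ it
equals $\Phi(p)$ with some $p\in T_w\cP_h$. By (R2) it therefore vanishes on the
multiples of $q_w$, and the induction continues.

At the end $\varphi(\prod_hf^{(h)})\ne0$, so $\sum_h|X_h|=N$. The inequalities of
Lemma~\ref{lem:layer}(a) read
\[
2|X_h|\le3|\Lambda^+_{h-1}|-2|X_{h-1}|-2|Y_{h-1}|+2|Y_h| .
\]
In the sum over $h$ the terms $|Y_h|$ cancel, and we obtain $4N\le3|V|$.

\subsection{The pyrochlore lattice}

For a subgraph of the diamond lattice we use the same induction. Now (R2) makes
every triangle active, so $\cA_{h-1}=\Lambda^+_{h-1}$ throughout.
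Lemma~\ref{lem:layer}(b) gives
\[
3|X_h|\le|\Lambda^+_{h-1}|+|\Lambda^-_h| .
\]
Summing over $h$ yields $3N\le|\Lambda^+|+|\Lambda^-|=|V|$.

\subsection{Periodic boundary conditions and finite sub-units}

\begin{lemma}\label{lem:delete}
Let $F\subset E$, and let $\psi\ne0$ be an $N$-particle state with $b_e^2\psi=0$
for all $e$. Suppose that $L_y\psi=0$ for every vertex $y$ of an edge outside $F$.
Then $N\le N_c(G-F)+|F|$.
\end{lemma}

\begin{proof}
Choose a maximal subset $F'\subset F$ with $\psi'=\prod_{e\in F'}b_e\,\psi\ne0$.
Then $b_e\psi'=0$ for all $e\in F$. Annihilation operators commute, so $\psi'$ is
a zero mode of $G-F$. It has $N-|F'|$ particles.
\end{proof}

Deleting the $3L^2$ edges that cross the periodic boundary turns $G_L$ into a
subgraph of the infinite lattice. It has $L^3$ vertices in the cubic case and
$2L^3$ in the diamond case, so the bounds just proved both equal $n/g$.
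Lemma~\ref{lem:delete} gives the upper bound in \eqref{eq:torus}, and the crystal
gives the lower bound. This completes the proof of Theorem~\ref{thm:main}.

For finite sub-units of the crystal, the analogues of the clusters diagonalised
in \cite{PM}, there is no boundary correction at all.

\begin{corollary}
If $G$ is the union of any $k$ cycles of the crystal, then $N_c(G)=k$.
\end{corollary}

\begin{proof}
Suppose that $G$ has a zero mode with $k+1$ particles. Choose $L$ so large that
$G$ fits into a box of $L^3$ cells. On $G_{mL}$, place $m^3$ translates of this
zero mode, and put one boson on every other cycle of the crystal. The resulting
zero mode has $m^3$ particles more than the crystal. For $m>3L^2$ this
contradicts \eqref{eq:torus}.
\end{proof}

\subsection{Other line graphs}

One might expect $N_c(G)$ always to equal the largest number of edge-disjoint
cycles. This already fails for subgraphs of our two lattices.

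Let $G$ be a bipartite subdivision of $K_{3,3}$. Any two of its cycles share an
edge. Its flat band has dimension $|E|-|V|+1=4$, so there are ten symmetric
two-particle states in it. Along each of the nine subdivided edges, the amplitudes
of a flat band state agree up to a sign. The absence of double occupancy therefore
imposes at most nine linear conditions, and $N_c(G)\ge2$. The resulting state is a
bosonic version of the Kuratowski 2-cycles known in graph theory \cite{HNT}.

The cubic lattice contains such a subgraph. In a $3\times3\times2$ box of
vertices, keep the edges along $\va_1$ in the lower plane, those along $\va_2$ in
the upper plane, and the nine edges between the planes. The diamond lattice
contracts onto the cubic lattice and $K_{3,3}$ has degree three, so it contains a
subdivision too.

In high dimensions, states of this non-product kind change the critical density
itself. Write $s(\rho)=-\rho\ln\rho-(1-\rho)\ln(1-\rho)$.

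\begin{theorem}\label{thm:high}
Let $G$ be the $D$-dimensional hypercubic lattice with periodic boundary
conditions and even side length at least $4$. Then $\rho=N_c(G)/|E|$ satisfies
\[
\rho\le\tfrac12,\qquad s(\rho)\ge\ln2-\frac{\ln(2D+1)}{D}.
\]
Thus $\rho\to1/2$ as $D\to\infty$. For $D\ge32$, $\rho$ exceeds $1/4$ by an amount
independent of the volume, while products of cycle states have density at most
$1/4$.
\end{theorem}

\begin{proof}
On states without double occupancy, $L_y$ is the total lowering operator of the
$2D$ spins $\frac12$ around $y$. Its kernel contains only configurations with at
most $D$ particles on these edges. Summing over $y$ gives $2N\le D|V|=|E|$.

Let $B=\mathbb C[x]/(x_e^2)$, which has dimension $2^{|E|}$, and let
$\sigma_y=\sum_{e\ni y}x_e$. The quotient $B/(\sigma_y)_{y\in V}=\mathbb C[x]/J$
vanishes in degrees above $N_c(G)$. By induction on the degree, $B$ is therefore
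spanned by the products of $\prod_y\sigma_y^{k_y}$ with square-free monomials of
degree at most $N_c(G)$. Since $\sigma_y^{2D+1}=0$ in $B$,
\[
2^{|E|}\le(2D+1)^{|V|}\sum_{j\le N_c(G)}\binom{|E|}{j}
\le(2D+1)^{|E|/D}\,e^{|E|\,s(\rho)} .
\]
This is the second inequality. Finally, $\ln(2D+1)/D$ decreases with $D$, and
$\ln2-(\ln65)/32>0.5626>s(1/4)$.
\end{proof}

So Theorem~\ref{thm:main} cannot follow from the length of the shortest cycle
alone.

\section{Above the critical density}\label{sec:above}

We now prove Theorem~\ref{thm:energy}. The lower bound uses a decomposition into
clusters in the manner of Anderson \cite{Anderson}.

Fix $\ell$, and place $\lfloor L/\ell\rfloor^3$ disjoint boxes $Q$ of $\ell^3$ cells
in $G_L$. Assign to $Q$ the edges $(v,k)$ with $v\in Q$ and, on the diamond lattice,
the edges $\{v^-,v^+\}$ with $v\in Q$. Let $n_Q$ be their number and $\hat N_Q$ the
number of bosons on them. Let $H_Q$ consist of the interaction terms of these edges
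and of the terms $tL_y^\dagger L_y$ for which all edges at $y$ are assigned to $Q$.

At most $21\ell^2$ of the assigned edges meet a vertex whose term was omitted. By
Lemma~\ref{lem:delete} and Theorem~\ref{thm:main}, a state in the kernel of $H_Q$
has at most
\[
M_\ell=\rho_cn_Q+21\ell^2
\]
particles. So $H_Q$ is strictly positive in each of the finite-dimensional sectors
with $N_Q>M_\ell$.

For $U=\infty$ there are finitely many such sectors. For finite $U$ we have in
addition $H_Q\ge\frac U2(\hat N_Q^2/n_Q-\hat N_Q)$. In both cases there is a constant
$0<c\le U$, depending only on $\ell$, $t$ and $U$, such that
\[
H_Q\ge c\,(\hat N_Q-M_\ell).
\]
For each of the $O(\ell L^2)$ unassigned edges, the interaction term is at least
$c\,(b_e^\dagger b_e-1)$. All remaining terms of $H$ are non-negative. Adding up, we
find
\[
H\ge c\,\big[\hat N-\rho_cn-21L^3/\ell-O(\ell L^2)\big].
\]
Choosing first $\ell$ and then $L$ large gives \eqref{eq:lower}.

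For the upper bound we use the pair states of \cite{PM}. Two hard-core bosons on a
ring of even length $g$ are equivalent to free fermions with antiperiodic boundary
conditions. Their lowest hopping energy is $-4t\cos(\pi/g)$. Put such a pair on
$N-\rho_cn$ cycles of the crystal, and one boson in the flat band state on each other
cycle.

Every cycle has a fixed particle number, so hopping between cycles has zero
expectation value. There is no double occupancy. Including the shift $2t\hat N$, each
pair contributes $4t[1-\cos(\pi/g)]$ and each single boson contributes zero. This
proves \eqref{eq:upper}. The cost per added boson in this state is $(4-2\sqrt2)t$ on
the line graph of the cubic lattice and $(4-2\sqrt3)t$ on the pyrochlore lattice.

Theorem~\ref{thm:energy} fixes the height of the density jump. For $\mu<0$, the
ground state of $H-\mu\hat N$ is empty. For $0<\mu\le c/2$, comparison with the
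crystal shows that every ground state has $N\ge\rho_cn$ and
$E_L(N)\le\mu(N-\rho_cn)$. Together with \eqref{eq:lower} this gives
\[
\rho_c\le N/n\le\rho_c+2\varepsilon .
\]
In the thermodynamic limit, the density thus jumps from $0$ to exactly $\rho_c$ at
$\mu=0$. For $U=\infty$ the model is the spin-$\frac12$ XY antiferromagnet. On the
pyrochlore lattice, its magnetisation therefore jumps at the saturation field from
exactly $2/3$ of the saturation value to full polarisation.

\section{Conclusion and outlook}\label{sec:conclusion}

We have determined the critical density of both three-dimensional lattices named in
\cite{PM}, for every repulsive interaction. The energy per site is zero up to
$\rho_c=1/6$ or $1/4$, respectively, and strictly positive at every higher density.
In particular, the density $1/4$ studied in \cite{HM} is the true critical density.
Agreement with close packing is a property of these lattices and fails in high
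dimensions.

Neither crystal has interstitial sites. By the criterion proposed in \cite{PM}, the
pyrochlore lattice should then behave like the chequerboard lattice at strong
coupling, although it is the geometric analogue of the kagom\'e lattice. We have not
proved that additional bosons form pairs; \eqref{eq:upper} is only a variational
bound. Nor have we proved a charge gap, since the constant in \eqref{eq:lower}
depends on $\varepsilon$.

Three further questions remain open. The first is whether the term $3L^2$ in
\eqref{eq:torus} can be removed. The second is whether all ground states at $\rho_c$
are linear combinations of products of cycle states, which is the premise of the
upper bound on the entropy in \cite{HM}. The third is to find the lowest dimension in
which the hypercubic lattice violates the close packing rule. By
Theorems~\ref{thm:main} and~\ref{thm:high} and the planar result \cite{MM}, it lies
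between $4$ and $32$.

\end{document}
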